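\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\SBM}{\mathsf{SBM}_n}
\newcommand{\bG}{\mathbf G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sweep}{Sweep}

\title{The sharp privacy threshold for exact recovery\\ in stochastic block models}
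\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest $\eps$, including its leading constant, for which an edge differentially private algorithm can exactly recover the two communities of a stochastic block model. The result covers pure privacy, approximate privacy with polynomially small $\delta$, and all sublinear degrees a constant factor above the non-private threshold.

The threshold is attained by an algorithm that runs in polynomial time on every graph. Below the threshold, every private algorithm succeeds with vanishing probability. Previous algorithms of the optimal order required exponential time, and even their leading constant is not optimal.

In particular, for edge probabilities $\alpha\log n/n$ and $\beta\log n/n$, our algorithm reaches the non-private threshold $\sqrt\alpha-\sqrt\beta>\sqrt2$ with pure privacy as soon as $\eps\ge\frac12\log(\alpha/\beta)$.
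\end{abstract}

\tableofcontents

\section{Introduction}

The communities of a network are a global feature, whereas the sensitive information often lies in single edges. One may therefore hope to publish the communities under \emph{edge differential privacy} (DP) \cite{DMNS06}, which requires that adding or deleting one edge barely changes the distribution of the output. We ask how small the privacy parameters $(\eps,\delta)$ can be if every vertex must be classified correctly.

\paragraph{Stochastic block model.} We study this question in the symmetric model with two communities.

\begin{model}[Stochastic block model]
Let $x\in\{\pm1\}^n$, $d>0$ and $0<\gamma<1$, where $d$ and $\gamma$ may depend on $n$. In $\bG\sim\SBM(d,\gamma,x)$, each pair $\{u,v\}$ is independently an edge with probability $p=(1+\gamma)d/n$ if $x_u=x_v$, and with probability $q=(1-\gamma)d/n$ otherwise.
\end{model}

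The vector $x$ is \emph{balanced} if $\sum_vx_v=0$, and \emph{exact recovery} means returning $x$ or $-x$. Without privacy, the threshold for exact recovery is $d(1-\sqrt{1-\gamma^2})=\log n$ \cite{ABH16,MNS15}. In the \emph{logarithmic regime}, where $p=\alpha\log n/n$ and $q=\beta\log n/n$ for constants $\alpha>\beta>0$, this reads $\sqrt\alpha-\sqrt\beta=\sqrt2$.

\paragraph{Private exact recovery.} Seif, Nguyen, Vullikanti and Tandon \cite{SNVT22} introduced the private problem. Their algorithms need either superpolynomial time or $\eps=\Omega(\log n)$. Chen, Cohen-Addad, d'Orsi, Epasto, Imola, Steurer and Tiegel \cite{CCD23} gave a polynomial-time algorithm which, for $\delta=n^{-\Theta(1)}$, needs $\eps$ of order $\sqrt{\log n/(\gamma d)}$. For pure privacy they showed that the right order is $\log n/(\gamma d)$, using an exponential-time algorithm. They asked how to close the gap between upper and lower bounds under approximate privacy.

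Nguyen and Vullikanti \cite{NV24} then gave a polynomial-time algorithm whose requirement tends to the non-private threshold as $\eps\to\infty$. It needs $\eps$ of order at least $\log n/(\gamma^2d)$. Cohen-Addad, Epasto, Kaplan, Koml\'os and Lattanzi \cite{CEK26} obtained near-linear running time under the additional condition $d\gtrsim\eps^{-2}\log(1/\delta)\sqrt{\log n}$. The stronger notion of node privacy is studied in \cite{KZ26,MKLZ26}, where the budgets are of order $\log n$.

The table lists sufficient conditions in the logarithmic regime. Here $C$ is a large constant, and the first row is quoted from \cite[Table 1]{NV24}.

\begin{center}
\begin{tabular}{|l|l|c|l|}
\hline
 & \textbf{Condition} & $\delta$ & \textbf{Time}\\
\hline\hline
\cite{SNVT22} & $(\sqrt\alpha-\sqrt\beta)^2\ge2+3/\eps$ & $n^{-2}$ & exponential\\
\cite{CCD23} & $\sqrt\alpha-\sqrt\beta\ge C$ and $\alpha-\beta\ge C/\eps$ & $0$ & exponential\\
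\cite{CCD23} & $\sqrt\alpha-\sqrt\beta\ge16$ and $\alpha-\beta\ge C(\eps^{-2}+\eps^{-1})$ & $n^{-2}$ & polynomial\\
\cite{NV24} & $(\sqrt\alpha-\sqrt\beta)^2\ge2+4/\eps$ and a second condition & $n^{-2}$ & polynomial\\
\hline
this work & $\sqrt\alpha-\sqrt\beta>\sqrt2$ and $\eps>\eps_1^*$ (optimal) & $0$ & polynomial\\
\hline
\end{tabular}
\end{center}

\subsection{Results}

Throughout, $\eta\in(0,1)$ and $c\in(0,1]$ are arbitrary constants. We assume that exact recovery is possible without privacy, with some room to spare:
\begin{equation}\label{eq:snr}
d\bigl(1-\sqrt{1-\gamma^2}\bigr)\ge(1+\eta)\log n .
\end{equation}
The \emph{margin} of a vertex is its number of neighbors in its own community minus its number of neighbors in the other one. The lower tail of the margin has rate function
\begin{equation}\label{eq:rate}
I(z):=\max_{\lambda\ge0}\bigl(\Lambda(\lambda)-\lambda z\bigr),\qquad
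\Lambda(\lambda):=d(1-\cosh\lambda+\gamma\sinh\lambda).
\end{equation}
On $[0,\gamma d]$, the function $I$ decreases from $d(1-\sqrt{1-\gamma^2})$ to $0$.

\begin{definition}[Critical privacy parameter]
For $s\in[0,1]$, let $z_s\in(0,\gamma d]$ solve $I(z_s)=(1-s)\log n$. Define
\[
\eps_c^*:=\max_{0\le s\le c}\ \frac{s\log n}{z_0+z_s}.
\]
\end{definition}

Informally, $z_s$ is the $n^s$-th smallest margin in a typical graph. In the logarithmic regime, $\eps_c^*$ depends only on $\alpha$, $\beta$ and $c$. Our main theorem says that any budget above it suffices.

\begin{theorem}[Private exact recovery above the threshold]\label{thm:upper}
Assume \eqref{eq:snr}, let $n$ be large enough, and let $\eps\ge(1+\eta)\eps_c^*$. There is an algorithm with the following properties.
\begin{enumerate}
\item For every balanced $x$, given $\bG\sim\SBM(d,\gamma,x)$, it outputs $\pm x$ with probability $1-n^{-\Omega(1)}$.
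\item It is $(\eps,0)$-DP if $c=1$, and $(\eps,\ \eps n^{-(1+\eta/8)c})$-DP if $c<1$.
\item It runs in polynomial time on every input graph.
\end{enumerate}
\end{theorem}

No smaller budget suffices, whatever the running time.

\begin{theorem}[Impossibility below the threshold]\label{thm:lower}
Assume \eqref{eq:snr} and $d=o(n)$. Let $0<\eps\le(1-\eta)\eps_c^*$ and $0\le\delta\le\eps n^{-c+o(1)}$. If $\mathbf x$ is a uniformly random balanced vector and $\bG\sim\SBM(d,\gamma,\mathbf x)$, then every $(\eps,\delta)$-DP algorithm outputs $\pm\mathbf x$ with probability $o(1)$.
\end{theorem}

Thus $\eps_c^*$ is the sharp threshold when $\delta/\eps=n^{-c+o(1)}$. For all $\delta\le\eps/n$, including $\delta=0$, the threshold is $\eps_1^*$. In this usual range of $\delta$, neither approximate privacy nor unbounded computation lowers the threshold. This answers the question of \cite{CCD23}. The next corollary gives explicit consequences.

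\begin{corollary}[Explicit bounds]\label{cor:explicit}
Consider the logarithmic regime with $\sqrt\alpha-\sqrt\beta>\sqrt2$ and constant $\eps>0$. Exact recovery is possible in polynomial time with $(\eps,0)$-DP if
\[
\eps\ge\tfrac12\log(\alpha/\beta)\qquad\text{or}\qquad\alpha-\beta>2\sqrt{\alpha+\beta}+1/\eps .
\]
It is impossible, even with $(\eps,1/n)$-DP, if $\alpha-\beta<1/\eps$.

For general parameters with $\gamma^2d/\log n\to\infty$, we have $\eps_c^*=(1+o(1))\frac{c\log n}{2\gamma d}$.
\end{corollary}

The conditions of \cite{SNVT22,NV24} approach $\sqrt\alpha-\sqrt\beta>\sqrt2$ only as $\eps\to\infty$, while ours reaches it at a finite budget. We also know of no earlier polynomial-time algorithm with pure privacy and constant $\eps$ in the logarithmic regime.

It is natural to compare with the exponential mechanism, which samples a labeling from an Ising model on $G$ at inverse temperature $\eps/2$. Ye \cite{Ye20} analyzed this distribution in the logarithmic regime, without reference to differential privacy. One sample recovers $x$ when $\eps$ is above the smaller root $\eps_{\rm Is}$ of $\Lambda(\eps)=\log n$, and fails below it. By \eqref{eq:rate} we have $s\log n\le\eps_{\rm Is}z_s$ for all $s$. Hence $\eps_1^*\le\eps_{\rm Is}\cdot\gamma d/(\gamma d+z_0)$, and this mechanism is strictly suboptimal. For example, at $(\alpha,\beta)=(9,1)$ the condition of \cite{NV24} requires $\eps\ge2$, while $\eps_{\rm Is}\approx0.30$ and $\eps_1^*\approx0.22$.

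As in \cite{CCD23}, the parameters $n,d,\gamma$ are public. Our algorithm solves semidefinite programs, so it is slower than the one in \cite{CEK26}. We do not know whether $\eps_c^*$ can be reached in near-linear time.

\section{Techniques}

This section is an informal overview. The proofs are in Sections~\ref{sec:decoding} and~\ref{sec:private}.

\paragraph{Where the threshold comes from.}
A typical graph has about $n^s$ vertices of margin $z_s$. Take one of them, $v$, and change $z_s+z_0$ pairs at $v$ so that its margin becomes $-z_0$. The new graph is typical for the labeling in which $v$ has switched sides, because typical graphs do contain a vertex of margin $z_0$. A correct algorithm must output that labeling on the new graph.

By group privacy, it then outputs that labeling on the original graph with probability about $e^{-\eps(z_0+z_s)}$ or more, unless this number is below $\delta/\eps$. These $n^s$ outputs are distinct. So for $s\le c$ we need $\eps(z_0+z_s)\ge s\log n$. This is a packing argument, as in \cite{HT10,CCD23}. It becomes sharp because we condition on unusually small margins at both ends.

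\paragraph{Privacy from decoding with small success probability.}
Let $\cC_x$ be a convex set of weighted graphs that contains the typical graphs with communities $x$. Let $D_x(G)$ be the edit distance from $G$ to $\cC_x$. We would like to output each $x$ with probability about $e^{-\eps D_x(G)}$, and a failure symbol $\bot$ with the remaining probability. We do not normalize these weights, since the normalizing constant would consume part of the budget.

We must then show that the weights sum to less than one, and we must sample from them. Both follow from a \emph{non-private} randomized decoder that returns each $x$ with probability at least $e^{-\eps'D_x(G)}$, on every graph $G$, for some $\eps'$ slightly below $\eps$. Given such a decoder, one round of rejection sampling produces the desired distribution.

\paragraph{Paying once for each edge.}
Suppose $G$ is $D$ edits away from $\cC_x$. The basic semidefinite program finds a labeling that is wrong on a set $S$ of $O(D/(\gamma d))$ vertices. To guess $S$, we flip a vertex of margin $m$ with probability about $e^{-\eps'(m+z_0)}$. If $\eps'>\eps_1^*$, these probabilities have bounded sum over the vertices that the edits leave essentially untouched. Each edit that supports a wrong label costs a factor $e^{-\eps'}$.

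If all flips were made at once, an edit inside $S$ could support the wrong labels of both its endpoints, and we would lose a factor two in $\eps$. We therefore visit the vertices one at a time and always use the current labels, as in a Metropolis sweep. When the second endpoint is visited, the first has already been corrected. So an edit that hurts one endpoint helps the other.

\paragraph{Approximate privacy.}
For $c<1$ the weights above may sum to more than one. We discard every labeling in which a single vertex would need more than about $c\log n/\eps$ edits. The cutoff is applied vertex by vertex, so changing one edge affects the cutoff only at its two endpoints. This keeps $\delta$ small.

\paragraph{Comparison with previous frameworks.}
Weights that decay with an edit distance appear in the inverse sensitivity mechanism \cite{AD20}, in the extension theorem of \cite{BCSZ18}, and in reductions from privacy to robustness \cite{HKMN23,AUZ23}. The efficient reduction of \cite{HKMN23} samples from a continuous parameter space and loses constant factors. Answering $\bot$ on unstable inputs goes back to \cite{DL09} and is used in \cite{SNVT22,NV24}. Those two works never release a labeling other than the non-private estimate, which forces $\delta>0$.

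The closest algorithm to ours is that of Marchis, Klopp, Loh and Zadik \cite{MKLZ26}, who use rejection sampling around the solution of a semidefinite program to implement a node-private exponential mechanism. Their proposal is a product measure. It is valid when a certificate holds, and otherwise their algorithm enumerates all labelings. Our sequential proposal is valid on every graph and preserves the leading constant of $\eps$.

\section{Preliminaries}

Logarithms are natural, $t_+=\max\{t,0\}$, and $\mu:=\gamma d$. We assume \eqref{eq:snr} and that $n$ is large in terms of $\eta$ and $c$. Hidden constants depend only on $\eta$ and $c$. In particular, they never depend on the input graph.

\paragraph{Matrices and graphs.}
We write $J$ for the all-ones matrix and $\|M\|$ for the spectral norm. The matrix $U(M)$ keeps the entries of $M$ strictly above the diagonal and is zero elsewhere. A \emph{weighted graph} is a symmetric matrix $B\in[0,1]^{n\times n}$ with zero diagonal. We put
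\[
|B-B'|_1:=\sum_{u<v}|B_{uv}-B'_{uv}|,\qquad
\bar B:=B-\tfrac dn(J-\Id),\qquad
Z_v(B,x):=x_v(\bar Bx)_v .
\]
From now on, \emph{margin} refers to the centered quantity $Z_v$. The adjacency matrix of $G$ is denoted by $A$. A \emph{partition} is a vector in $\{\pm1\}^n$ considered up to sign.

\subsection{Differential privacy}

Two graphs on $[n]$ are \emph{adjacent} if they differ in exactly one pair.

\begin{definition}[Edge differential privacy]
An algorithm $\cM$ is $(\eps,\delta)$-DP if $\Pr(\cM(G')\in\mathcal O)\le e^\eps\,\Pr(\cM(G)\in\mathcal O)+\delta$ for all adjacent $G,G'$ and all sets $\mathcal O$ of outputs.
\end{definition}

Iterating the definition and using $\sum_{j<k}e^{j\eps}\le e^{k\eps}/\eps$ gives the following.

\begin{fact}[Group privacy]\label{fact:group}
If $\cM$ is $(\eps,\delta)$-DP and $G,G'$ differ in $k$ pairs, then
\[
\Pr(\cM(G')\in\mathcal O)\le e^{k\eps}\bigl(\Pr(\cM(G)\in\mathcal O)+\delta/\eps\bigr).
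\]
\end{fact}

\subsection{Random graphs and the rate function}

The only external result we need is the following.

\begin{fact}[{\cite[Theorem 5.2]{LR15}}]\label{fact:LR}
There is an absolute constant $C$ with the following property. Let $\mathbf A$ be the adjacency matrix of a graph on $N$ vertices with independent edges, each of probability at most $\Delta/N$, where $\Delta\ge\log N$. Then $\|\mathbf A-\E\mathbf A\|\le C\sqrt\Delta$ with probability at least $1-1/N$.
\end{fact}

The next two lemmas are calculations, proved in Appendix~\ref{app}. Let $\lambda^*:=\frac12\log(p/q)$.

\begin{lemma}[Rate function]\label{lem:rate}
For $z\in[0,\mu]$, the maximum in \eqref{eq:rate} is attained at the unique $\lambda(z)\in[0,\lambda^*]$ with $\Lambda'(\lambda(z))=z$, and $I'(z)=-\lambda(z)$. Moreover:
\begin{enumerate}
\item[(i)] $I(z-t)\ge I(z)+t^2/(2d)$ for $0\le t\le z\le\mu$.
\item[(ii)] The map $s\mapsto z_s$ is increasing and convex, $z_1=\mu$, and $z_0\ge\kappa\mu$ for some $\kappa=\kappa(\eta)\in(0,1)$.
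\item[(iii)] $\lambda(z_s)^2d=O(\log n)$, uniformly in $s\in[0,1]$.
\item[(iv)] $\mu\ge\log n$, $\ \mu^2\ge d\log n$, and $\frac{c\log n}{2\mu}\le\eps_c^*\le\frac{c\log n}{2z_0}$.
\end{enumerate}
\end{lemma}

For $s\in[0,1]$, let $a_s:=\frac n2pe^{-\lambda(z_s)}$ and $b_s:=\frac n2qe^{\lambda(z_s)}$. Since $a_s-b_s=\Lambda'(\lambda(z_s))$ and $a_sb_s=n^2pq/4$, we have
\begin{equation}\label{eq:ab}
a_s-b_s=z_s,\qquad b_s\le\tfrac n2\sqrt{pq}\le a_s .
\end{equation}
Let $\cW_s$ be the set of pairs $(a,b)$ of nonnegative integers with $|a-a_s|\le4\sqrt d$ and $|b-b_s|\le4\sqrt d$.

\begin{lemma}[Probability of a small margin]\label{lem:window}
Suppose $d=o(n)$ and $m,m'\in\{n/2-1,n/2\}$. If $\mathbf a\sim\Bin(m,p)$ and $\mathbf b\sim\Bin(m',q)$ are independent, then $\Pr((\mathbf a,\mathbf b)\in\cW_s)\ge n^{s-1-o(1)}$, uniformly in $s\in[0,1]$.
\end{lemma}

\section{Decoding of corrupted graphs}\label{sec:decoding}

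Here we construct the non-private decoder. In this section $G$ is an arbitrary graph, and labelings need not be balanced. Write $\eps^*=\eps_c^*$ and set
\[
\eps_j:=\Bigl(1+\frac{j\eta}4\Bigr)\eps^*\quad(1\le j\le4),\qquad
\sigma:=\frac{\eta z_0}{1000},\qquad
(L,R):=\begin{cases}(\infty,\ n/\eps_1)&\text{if }c=1,\\[2pt] \bigl(\frac{c\log n}{\eps^*},\ \mu\sqrt{\log n}\bigr)&\text{if }c<1.\end{cases}
\]
Lemma~\ref{lem:rate} gives the following relations, which we use throughout:
\begin{equation}\label{eq:scales}
z_0,\sigma=\Theta(\mu),\qquad\eps^*\mu=\Theta(\log n),\qquad\mu\ge\log n,\qquad\sqrt d=o(\mu),\qquad L\ge2z_0 .
\end{equation}
Let $C_0$ be twice the constant in Fact~\ref{fact:LR}.

\begin{definition}[Typical graphs]
For $x\in\{\pm1\}^n$, let $\cC_x$ be the set of weighted graphs $B$ such that
\begin{enumerate}
\item[(T1)] $\|U(\bar B-\frac\mu nxx^\top)\|\le C_0\sqrt d$;
\item[(T2)] $\frac1k\sum_{v\in T}Z_v(B,x)\ge z_{\log_nk}-\sigma$ for every $T\subseteq[n]$ of size $k\in\{1,2,4,\dots\}$.
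\end{enumerate}
Define the \emph{distance} $D_x(G):=\min_{B\in\cC_x}|A-B|_1$ and the \emph{deficits} $r_v(G,x):=z_0-Z_v(A,x)$.
\end{definition}

The set $\cC_x=\cC_{-x}$ is convex and compact. It contains the expected adjacency matrix of $\SBM(d,\gamma,x)$, whose margins all equal $\mu(1-1/n)$. Between adjacent graphs, $D_x$ and each $r_v$ change by at most $1$. Taking $k=1$ in (T2), we see that for all $v$,
\begin{equation}\label{eq:minmargin}
Z_v(B,x)\ge z_0-\sigma\quad\text{for }B\in\cC_x,\qquad\text{and hence}\qquad D_x(G)\ge r_v(G,x)-\sigma .
\end{equation}

\subsection{A rough estimate}

Let $X$ maximize $\langle\bar A,X\rangle$ subject to $X\succeq0$ and $X_{vv}=1$ for all $v$. Let $y(G)\in\{\pm1\}^n$ be the sign vector of a top eigenvector of $X$, with all ties broken deterministically. The analysis uses the standard dual certificate for this program \cite{ABH16,HWX16,Ban18}.

\begin{lemma}[Robustness of the rough estimate]\label{lem:sdp}
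For every $G$ and $x$, we have $\min_\pm\Ham(y(G),\pm x)\le16D_x(G)/z_0$. In particular, $D_x(G)\ge z_0/16$ whenever $x\ne\pm y(G)$.
\end{lemma}

\begin{proof}
Let $B\in\cC_x$ attain $D=D_x(G)$, and put $H=\bar B-\frac\mu nxx^\top$. By (T1), $\|H\|\le2C_0\sqrt d+\mu/n=o(z_0)$. The matrix $Q=\operatorname{diag}(Z_v(B,x))_v-\bar B$ satisfies $Qx=0$. For $w\perp x$, \eqref{eq:minmargin} gives $w^\top Qw\ge(z_0-\sigma-\|H\|)\|w\|^2$. Hence $Q\succeq\frac{z_0}2(\Id-\frac1nxx^\top)$.

Put $t=1-x^\top Xx/n^2$. Since $X$ is optimal and $|X_{uv}|\le1$,
\[
\frac{z_0}2\,nt\le\langle Q,X\rangle=\langle\bar B,xx^\top-X\rangle\le\langle B-A,xx^\top-X\rangle\le4D .
\]
Let $\nu\ge n(1-t)$ be the top eigenvalue of $X$, and let $\vartheta$ be the angle between $x$ and the line spanned by the chosen eigenvector. As $X$ has trace $n$, we have $n(1-t)\le\nu\cos^2\vartheta+n-\nu$. Thus $\nu\sin^2\vartheta\le nt$. This gives $\sin^2\vartheta\le2t$ when $t\le1/2$, and that bound is trivial otherwise.

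The squared distance from $x$ to its projection on the line is $n\sin^2\vartheta$. For the appropriate global sign, each coordinate in which $y(G)$ disagrees with $\pm x$ contributes at least $1$ to it. So there are at most $2nt\le16D/z_0$ such coordinates.
\end{proof}

\subsection{A randomized sweep}

Define the nonincreasing function
\[
f(m):=\begin{cases}\frac12e^{-\eps_1(m+z_0)_+}&\text{if }m+z_0<L-3\sigma,\\0&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[$\Sweep(G,y)$]\mbox{}\\
\textbf{Input:} Graph $G$, labeling $y\in\{\pm1\}^n$.\\
\textbf{Operations:}
\begin{enumerate}
\item Set $h\gets y$.
\item For $v=1,\dots,n$ in order: compute $M_v=Z_v(A,h)$, and flip $h_v$ with probability $f(M_v)$.
\item Return $h$.
\end{enumerate}
\end{algorithm}

Each output arises from a unique sequence of decisions. Its probability is therefore an explicit product of $n$ factors.

\begin{definition}[Reachable labelings]
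A labeling $x$ is \emph{reachable} from $G$ if $z_0/16\le D_x(G)\le R+2\sigma$ and $r_v(G,x)\le L-4\sigma$ for all $v$.
\end{definition}

\begin{lemma}[Success probability of the sweep]\label{lem:sweep}
Let $x$ be reachable from $G$, and let $y$ be any labeling with $\Ham(y,x)\le32D_x(G)/z_0$. Then
\[
\Pr\bigl(\Sweep(G,y)=x\bigr)\ge e^{-\eps_2D_x(G)} .
\]
If $c<1$, then on the run that produces $x$, every flipped vertex $v$ satisfies
\begin{equation}\label{eq:seen}
|M_v+z_0-r_v(G,x)|\le\sigma-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B\in\cC_x$ attain $D=D_x(G)$, and let $S=\{v:y_v\ne x_v\}$. By \eqref{eq:scales}, $|S|=O(D/\mu)$. This is $O(n/\log n)$ if $c=1$, and $O(\sqrt{\log n})$ if $c<1$.

Consider the run that flips exactly the vertices of $S$. Let $h^v$ be the labeling when $v$ is visited; it differs from $x$ exactly on $\{u\in S:u\ge v\}$. Put $m_v=x_v(\bar Ah^v)_v$. Then $M_v=-m_v$ for $v\in S$, and $M_v=m_v$ for $v\notin S$. Since $|\bar A_{uv}|\le1$, we have $|m_v-Z_v(A,x)|\le2|S|$. For $c<1$ this is at most $\sigma-1$, which proves \eqref{eq:seen}.

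Let $x_S$ agree with $x$ on $S$ and vanish elsewhere. Writing $\bar A=\bar B-(B-A)$ gives
\begin{equation}\label{eq:decomp}
m_v=Z_v(B,x)-e_v-g_v,\qquad e_v:=2x_v\bigl(U(\bar B)x_S\bigr)_v,\qquad g_v:=x_v\bigl((B-A)h^v\bigr)_v .
\end{equation}

\emph{The terms $e_v$.} Let $\zeta=U(\bar B-\frac\mu nxx^\top)x_S$. By (T1), $\|\zeta\|^2\le C_0^2d|S|$. Also $|e_v|\le2|\zeta_v|+2\mu|S|/n$, and the last term is $o(\mu)$. Cauchy--Schwarz and Markov's inequality give
\begin{equation}\label{eq:e}
\sum_{v\in S}|e_v|\le\bigl(2C_0\sqrt d+o(\mu)\bigr)|S|=o(D),\qquad
\#\{v:|e_v|>\sigma\}\le\frac{16\|\zeta\|^2}{\sigma^2}=O(D/\mu).
\end{equation}

\emph{The terms $g_v$.} A pair $\{u,v\}$ contributes only to $g_u$ and $g_v$, and each contribution has absolute value $|B_{uv}-A_{uv}|$. Suppose $u<v$ both lie in $S$. Then $h^u_v=-x_v$ and $h^v_u=x_u$. So the two contributions are $-(B-A)_{uv}x_ux_v$ and $(B-A)_{uv}x_ux_v$, and at most one of them is positive. Therefore
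\begin{equation}\label{eq:g}
\sum_{v\in S}(g_v)_+\le D,\qquad\#\{v:|g_v|>\sigma\}\le2D/\sigma=O(D/\mu).
\end{equation}

\emph{Vertices that must flip.} Let $v\in S$. We have $M_v+z_0<L-3\sigma$. This is trivial for $c=1$, and follows from \eqref{eq:seen} and reachability for $c<1$. By \eqref{eq:minmargin} and \eqref{eq:decomp}, $(M_v+z_0)_+\le\sigma+|e_v|+(g_v)_+$. Since $\sigma|S|\le0.032\eta D$, the bounds \eqref{eq:e} and \eqref{eq:g} yield
\begin{equation}\label{eq:flip}
\prod_{v\in S}f(M_v)\ge2^{-|S|}\exp\bigl(-\eps_1(1+0.032\eta+o(1))D\bigr).
\end{equation}

\emph{Vertices that must not flip.} Call $v\notin S$ \emph{ordinary} if $|e_v|\le\sigma$ and $|g_v|\le\sigma$. There are $O(D/\mu)$ other vertices outside $S$, and each keeps its label with probability at least $1/2$.

Sort all $n$ vertices by increasing $Z_v(B,x)$. Let $v$ be ordinary with rank in $[k,2k)$, where $k=n^s$ is a power of two. Applying (T2) to the first $k$ vertices gives $Z_v(B,x)\ge z_s-\sigma$. Hence $M_v+z_0\ge z_0+z_s-3\sigma$.

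If $s>c$, then $c<1$ and $z_0+z_s\ge z_0+z_c\ge L$ by the definition of $\eps^*$, so $f(M_v)=0$. If $s\le c$, the same definition gives
\[
\eps_1(M_v+z_0)\ge(1+\eta/4)(1-0.0015\eta)\,\eps^*(z_0+z_s)\ge(1+\eta/8)\log k .
\]
Thus the sum of $f(M_v)$ over ordinary vertices is at most $\sum_{k=1,2,4,\dots}k^{-\eta/8}=O(1)$. Using $1-t\ge e^{-2t}$ on $[0,1/2]$, we obtain
\begin{equation}\label{eq:stay}
\prod_{v\notin S}\bigl(1-f(M_v)\bigr)\ge\exp\bigl(-O(D/\mu)-O(1)\bigr).
\end{equation}

Finally, $D\ge z_0/16$ and $\eps^*\mu=\Theta(\log n)$ imply $D/\mu+1=o(\eps^*D)$. So the product of \eqref{eq:flip} and \eqref{eq:stay} is at least $\exp(-(1+0.29\eta+o(1))\eps^*D)\ge e^{-\eps_2D}$.
\end{proof}

\section{Private recovery at the threshold}\label{sec:private}

Section~\ref{sec:upper} turns the decoder into a private algorithm and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:explicit}.

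\subsection{Private exact recovery in polynomial time}\label{sec:upper}

The algorithm outputs a partition or the symbol $\bot$, which may afterwards be replaced by any fixed partition. Sums over $x$ below range over partitions. Let
\[
\phi(t):=\frac1{1+e^{\eps_3(t-\sigma)}},\qquad
\psi(t):=\min\{1,(1-t/\sigma)_+\},\qquad
\theta:=e^{-2\eps_3\sigma}=n^{-\Omega(1)} .
\]
Define the cutoff $\chi_G(x):=1$ if $c=1$, and
\[
\chi_G(x):=\psi\bigl(D_x(G)-R\bigr)\prod_{v=1}^n\psi\bigl(r_v(G,x)-L+6\sigma\bigr)\qquad\text{if }c<1 .
\]
The target probability of $x$ is $w_G(x):=\phi(D_x(G))\,\chi_G(x)$. The proposal $\pi_G$ is the law of a partition that is given by $\Sweep(G,y(G))$ with probability $1/2$, and is uniformly random otherwise.

\begin{algorithm}[Private exact recovery]\label{alg:main}\mbox{}\\
\textbf{Input:} Graph $G$.\\
\textbf{Operations:}
\begin{enumerate}
\item Compute the rough estimate $y=y(G)$.
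\item Carry out exactly one of the following.
\begin{enumerate}
\item With probability $w_G(y)$, return $y$.
\item With probability $\theta$, draw $\mathbf x\sim\pi_G$. If $\mathbf x\ne\pm y$, return $\mathbf x$ with probability $w_G(\mathbf x)/(\theta\pi_G(\mathbf x))$. If $\mathbf x$ is not returned, return $\bot$.
\item With the remaining probability, return $\bot$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

We first identify the output distribution, which we denote by $P_G$. Privacy is then proved in Lemma~\ref{lem:privacy} and utility in Lemma~\ref{lem:utility}.

\begin{lemma}[Output distribution]\label{lem:law}
Algorithm~\ref{alg:main} is well defined on every $G$. It satisfies $P_G(x)=w_G(x)$ for every partition $x$, and
\[
\sum_{x\ne\pm y(G)}w_G(x)\le\theta,\qquad P_G(\bot)\ge\sqrt\theta/3 .
\]
\end{lemma}

\begin{proof}
For $D\ge z_0/16$ we have $(\eps_3-\eps_2)D\ge\eta\eps^*z_0/64\ge7\eps_3\sigma$, and therefore
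\begin{equation}\label{eq:phi}
\phi(D)\le e^{\eps_3\sigma-\eps_3D}\le\theta^3e^{-\eps_2D}.
\end{equation}
Let $x\ne\pm y$ have $w_G(x)>0$, and put $D=D_x(G)$. By Lemma~\ref{lem:sdp}, $D\ge z_0/16$. If $x$ is reachable, Lemmas~\ref{lem:sdp} and~\ref{lem:sweep} give $\pi_G(x)\ge\frac12e^{-\eps_2D}$. For $c<1$, the condition $\chi_G(x)>0$ forces $x$ to be reachable. The only remaining case is $c=1$ and $D>n/\eps_1$, where $\pi_G(x)\ge2^{-n}\ge e^{-\eps_2D}$.

In all cases \eqref{eq:phi} gives $w_G(x)\le\theta\pi_G(x)$. So the acceptance probability in (b) is at most one, and the sum in the statement is at most $\theta$. Moreover,
\[
1-w_G(y)-\theta\ge1-\phi(0)-\theta=\frac{\sqrt\theta}{1+\sqrt\theta}-\theta\ge\frac{\sqrt\theta}3 .
\]
Thus the three branches are well defined and $P_G(\bot)\ge\sqrt\theta/3$. The identity $P_G(x)=w_G(x)$ now holds by construction.
\end{proof}

\paragraph{Privacy analysis.} The parameter $\delta$ comes entirely from the cutoff, so we bound its effect first.

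\begin{lemma}[Sensitivity of the cutoff]\label{lem:cutoff}
If $c<1$ and $G,G'$ are adjacent, then
\[
\sum_x\phi(D_x(G))\,|\chi_G(x)-\chi_{G'}(x)|\le\frac3\sigma\,n^{-(1+\eta/8)c}.
\]
\end{lemma}

\begin{proof}
Let the graphs differ in the pair $\{u_1,u_2\}$, and let $\mathcal X$ be the set of partitions with $\chi_G(x)\ne\chi_{G'}(x)$. Only three factors of $\chi$ can change, each by at most $1/\sigma$. The first factor changes only if $D_x(G)\ge R-1$. The factor of $u\in\{u_1,u_2\}$ changes only if $r_u(G,x)\ge L-6\sigma-1$. Let $\mathcal X_0,\mathcal X_{u_1},\mathcal X_{u_2}$ be the subsets of $\mathcal X$ on which these conditions hold. It suffices to show that $\phi(D_x(G))$ sums to at most $n^{-(1+\eta/8)c}$ over each of them.

Every $x\in\mathcal X$ is reachable from $G$. Indeed, one of $\chi_G(x)$ and $\chi_{G'}(x)$ is positive, so $D_x(G)\le R+\sigma+1$ and $r_v(G,x)\le L-5\sigma+1$ for all $v$. Each of the three conditions also implies $D_x(G)\ge z_0$, by \eqref{eq:scales} and \eqref{eq:minmargin}.

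Lemmas~\ref{lem:sdp} and~\ref{lem:sweep} now give $\sum_{x\in\mathcal X}e^{-\eps_2D_x(G)}\le1$. Hence
\[
\sum_{x\in\mathcal X_0}\phi(D_x(G))\le e^{\eps_3\sigma-(\eps_3-\eps_2)(R-1)}=n^{-\omega(1)} .
\]

Next fix $u\in\{u_1,u_2\}$. Let $y=y(G)$, and let $y^{(u)}$ be $y$ with coordinate $u$ flipped. For $x\in\mathcal X_u$, choose the sign of $x$ as in Lemma~\ref{lem:sdp}, and choose $y'\in\{y,y^{(u)}\}$ with $y'_u\ne x_u$. Then
\[
\Ham(y',x)\le16D_x(G)/z_0+1\le32D_x(G)/z_0 .
\]
By \eqref{eq:phi} and Lemma~\ref{lem:sweep}, $\phi(D_x(G))\le\Pr(\Sweep(G,y')=x)$. By \eqref{eq:seen}, the run that produces $x$ flips $u$ while $M_u+z_0\ge L-7\sigma$. From either of the two starting points, a sweep makes such a flip with probability at most $\frac12e^{-\eps_1(L-7\sigma)}$. Since $7\sigma\le0.0035\eta L$, we conclude that
\[
\sum_{x\in\mathcal X_u}\phi(D_x(G))\le e^{-\eps_1(L-7\sigma)}\le n^{-(1+\eta/8)c}.\qedhere
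\]
\end{proof}

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:main} is $(\eps_4,0)$-DP if $c=1$, and $(\eps_4,\ \eps_4n^{-(1+\eta/8)c})$-DP if $c<1$.
\end{lemma}

\begin{proof}
Let $G,G'$ be adjacent and let $y=y(G)$. Define
\[
\tilde P(x):=\phi(D_x(G'))\,\chi_G(x),\qquad\tilde P(\bot):=1-\sum_x\tilde P(x).
\]
Both $\log\phi$ and $\log(1-\phi)$ are $\eps_3$-Lipschitz. The first fact gives $e^{-\eps_3}w_G(x)\le\tilde P(x)\le e^{\eps_3}w_G(x)$. The second, together with $1-\chi\phi=(1-\chi)+\chi(1-\phi)$, gives $1-\tilde P(y)\le e^{\eps_3}(1-w_G(y))$. Put $W=\sum_{x\ne\pm y}w_G(x)$. By Lemma~\ref{lem:law},
\begin{align*}
\tilde P(\bot)&\le e^{\eps_3}(1-w_G(y))-e^{-\eps_3}W
=e^{\eps_3}\bigl(P_G(\bot)+(1-e^{-2\eps_3})W\bigr)\\
&\le e^{\eps_3}\bigl(1+6\eps_3\sqrt\theta\bigr)P_G(\bot)\le e^{\eps_4}P_G(\bot).
\end{align*}
Thus $\tilde P(\mathcal O)\le e^{\eps_4}P_G(\mathcal O)$ for every set $\mathcal O$ of outputs. If $c=1$, then $\tilde P=P_{G'}$ and we are done.

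Let $c<1$. Both $\tilde P$ and $P_{G'}$ have total mass one. Passing to the complement of $\mathcal O$ if it contains $\bot$, and using Lemma~\ref{lem:cutoff}, we get
\[
|P_{G'}(\mathcal O)-\tilde P(\mathcal O)|\le\sum_x\phi(D_x(G'))\,|\chi_{G'}(x)-\chi_G(x)|\le\frac{3e^{\eps_3}}\sigma\,n^{-(1+\eta/8)c}.
\]
By \eqref{eq:scales}, $\eps_3=O(1)$ and $1/\sigma=O(\eps_4/\log n)$. Hence $3e^{\eps_3}/\sigma\le\eps_4$.
\end{proof}

\paragraph{Utility analysis.} It remains to check that a graph drawn from the model lies in $\cC_x$.

\begin{lemma}[Utility]\label{lem:utility}
For balanced $x$ and $\bG\sim\SBM(d,\gamma,x)$, Algorithm~\ref{alg:main} outputs $\pm x$ with probability $1-n^{-\Omega(1)}$.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the adjacency matrix of $\bG$. The matrix in (T1) equals $U(\mathbf A-\E\mathbf A)$. Apply Fact~\ref{fact:LR} with $N=2n$ and $\Delta=4d$ to the bipartite graph with biadjacency matrix $U(\mathbf A)$. This shows that (T1) fails with probability at most $1/(2n)$.

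Each margin $Z_v(\mathbf A,x)$ has the law of $\Bin(n/2-1,p)-\Bin(n/2,q)+d/n$, with independent binomials. So for $\lambda\ge0$,
\[
\E e^{-\lambda Z_v(\mathbf A,x)}\le\exp\Bigl(\bigl(\tfrac n2-1\bigr)p(e^{-\lambda}-1)+\tfrac n2q(e^\lambda-1)\Bigr)\le e^{1-\Lambda(\lambda)} .
\]
Fix a power of two $k=n^s\le n$, and put $t=z_s-\sigma$ and $\lambda=\lambda(t)$. If (T2) fails for a set of size $k$, then $\sum_ve^{-\lambda Z_v(\mathbf A,x)}\ge ke^{-\lambda t}$ by Jensen's inequality. By Markov's inequality and Lemma~\ref{lem:rate}, this has probability at most
\[
n^{1-s}e^{1-I(z_s-\sigma)}\le e^{1-\sigma^2/(2d)}=n^{-\Omega(1)} .
\]
There are $O(\log n)$ values of $k$, so $\mathbf A\in\cC_x$ with probability $1-n^{-\Omega(1)}$.

On this event $D_x(\bG)=0$, and $r_v(\bG,x)\le\sigma\le L-6\sigma$ for all $v$. Hence $\chi_{\bG}(x)=1$. By Lemma~\ref{lem:law}, the output is $\pm x$ with probability $\phi(0)\ge1-\sqrt\theta$.
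\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\eps_4\le\eps$, the first two claims follow from Lemmas~\ref{lem:utility} and~\ref{lem:privacy}.

For the running time, the algorithm computes $y(G)$, runs at most one sweep, and evaluates at most one value of $\pi_G$ and two values of $D_x(G)$. Each $D_x(G)$ is the value of a semidefinite program of polynomial size. Indeed, (T1) is a linear matrix inequality. For each $k$, (T2) is a lower bound on the sum of the $k$ smallest margins. That sum equals $\max_\tau\bigl(k\tau-\sum_v(\tau-Z_v)_+\bigr)$, so the bound can be written with $O(n)$ linear constraints.

As in \cite{CCD23}, we count arithmetic operations. Exact optimizers are not essential. If a deterministic solver has additive error $1/n$, the computed distances change by at most $1+2/n$ between adjacent graphs, and the constant in Lemma~\ref{lem:sdp} changes by a factor $1+o(1)$. The gaps between $\eps_1,\dots,\eps_4$ absorb these changes.
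\end{proof}

\subsection{Lower bound on the privacy parameters}\label{sec:lower}

In this subsection $d=o(n)$. Let $\cM$ be $(\eps,\delta)$-DP, and let $\rho$ be its success probability for a uniformly random balanced labeling. We may permute the vertices at random before running $\cM$ and undo the permutation afterwards. This preserves privacy and $\rho$. So we assume that the law of the output commutes with permutations of the vertices. The success probability is then $\rho$ for every balanced $x$.

We first show that $\cM$ still succeeds when a given vertex is conditioned to have a very small margin.

\begin{lemma}[Success under conditioning]\label{lem:cond}
Fix a constant $\xi\in(0,1]$ and a balanced $x$, and let $\bG\sim\SBM(d,\gamma,x)$. Let $E_v$ be the event that the numbers of neighbors of $v$ in its own community and in the other one form a pair in $\cW_\xi$. Then $\Pr(\cM(\bG)=\pm x\mid E_v)\ge\rho-o(1)$.
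\end{lemma}

\begin{proof}
Let $\omega=\Pr(E_v)$, and let $\mathbf N$ count the vertices $u$ in the community of $v$ for which $E_u$ holds. By Lemma~\ref{lem:window}, $\E\mathbf N\ge n^{\xi-o(1)}\to\infty$.

For $u\ne v$ in this community, $E_u$ and $E_v$ are independent given $\mathbf A_{uv}$. So their covariance is $p(1-p)(\omega_1-\omega_0)^2$, where $\omega_i=\Pr(E_v\mid\mathbf A_{uv}=i)$. We have $\omega_0\le\omega/(1-p)\le2\omega$. Since $a_\xi\le np/2$ and $np\ge d\to\infty$, we also have
\[
\omega_1=\frac\omega p\,\Pr(\mathbf A_{uv}=1\mid E_v)\le\frac\omega p\cdot\frac{a_\xi+4\sqrt d}{n/2-1}\le2\omega .
\]
Therefore $\Var\mathbf N\le\E\mathbf N+4p(\E\mathbf N)^2=o((\E\mathbf N)^2)$. By symmetry and Cauchy--Schwarz,
\[
\Pr(\cM(\bG)=\pm x\mid E_v)=\frac{\E\bigl[\mathbf N\cdot\mathbf 1\{\cM(\bG)=\pm x\}\bigr]}{\E\mathbf N}\ge\rho-\frac{\sqrt{\Var\mathbf N}}{\E\mathbf N}=\rho-o(1).\qedhere
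\]
\end{proof}

Two balanced labelings differ in at least two vertices, and moving two vertices would lose a factor two in the exponent of $\delta$. We therefore center the packing at a slightly unbalanced labeling. On that labeling we use only the privacy of $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s\le c$ attain the maximum that defines $\eps_c^*$. By Lemma~\ref{lem:rate}, $\frac{s\log n}{2z_0}\ge\eps_c^*\ge\frac{c\log n}{2\mu}$, so $s\ge\kappa c$. Put $\xi=\eta\kappa/2$. By convexity, $z_\xi\le z_0+\xi\mu\le(1+\eta/2)z_0$.

Split $[n]$ into sets $V_+$ and $V_-$ of sizes $n/2+1$ and $n/2-1$, and let $x^0$ be the corresponding labeling. For $v\in V_+$, let $x^v$ be the balanced labeling obtained by moving $v$ to $V_-$. These are $n/2+1$ distinct partitions.

Condition on $v$ having $a$ neighbors in $V_+\setminus\{v\}$ and $b$ neighbors in $V_-$. The conditional law $\nu^v_{a,b}$ of the graph is the same under $x^0$ and under $x^v$. Indeed, the two neighbor sets are uniformly random, and the rest of the graph does not depend on the label of $v$. Let
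\[
F(a,b):=\Pr_{\bG\sim\nu^v_{a,b}}\bigl(\cM(\bG)=\pm x^v\bigr).
\]
By symmetry, $F$ does not depend on $v$. We now find two nearby points at which $F$ takes very different values.

Under $x^v$, the community of $v$ is $V_-\cup\{v\}$. So Lemma~\ref{lem:cond} gives a pair $(a',b')\in\cW_\xi$ with
\[
F(b',a')\ge\rho-o(1).
\]
Under $x^0$, the events $\{\cM(\bG)=\pm x^v\}$ are disjoint. Hence $(n/2+1)\,\E F(\mathbf a,\mathbf b)\le1$, where $\mathbf a\sim\Bin(n/2,p)$ and $\mathbf b\sim\Bin(n/2-1,q)$ are independent. By Lemma~\ref{lem:window}, some $(a,b)\in\cW_s$ has
\[
F(a,b)\le n^{-s+o(1)} .
\]

Using nested neighbor sets, we can couple $\nu^v_{a,b}$ and $\nu^v_{b',a'}$ so that the graphs differ in exactly $k=|a-b'|+|b-a'|$ pairs. By \eqref{eq:ab} and $\sqrt d=o(z_0)$,
\[
k\le(a_s-b_\xi)+(a_\xi-b_s)+16\sqrt d=z_s+z_\xi+16\sqrt d\le(1+\eta/2)(z_0+z_s).
\]
Since $\eps\le(1-\eta)s\log n/(z_0+z_s)$, it follows that $\eps k\le(1-\eta/2)s\log n$. Averaging Fact~\ref{fact:group} over the coupling gives
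\[
\rho-o(1)\le e^{\eps k}\bigl(F(a,b)+\delta/\eps\bigr)\le n^{(1-\eta/2)s}\bigl(n^{-s+o(1)}+n^{-c+o(1)}\bigr)\le n^{-\eta\kappa c/2+o(1)} .
\]
Thus $\rho=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Since $|I'|\le\lambda^*$, we have $s\log n=I(z_0)-I(z_s)\le\lambda^*(z_s-z_0)$. Hence $\eps_1^*\le\lambda^*\frac{\mu-z_0}{\mu+z_0}<\lambda^*$. Lemma~\ref{lem:rate}(i) with $z=\mu$ gives $z_0\ge\mu-\sqrt{2d\log n}$. So by Lemma~\ref{lem:rate}(iv),
\[
\frac{c\log n}{2\mu}\le\eps_c^*\le\frac{c\log n}{2(\mu-\sqrt{2d\log n})},
\]
where the upper bound applies when its denominator is positive. This proves the last claim.

In the logarithmic regime, $\lambda^*=\frac12\log(\alpha/\beta)$, $2\mu=(\alpha-\beta)\log n$ and $2d=(\alpha+\beta)\log n$. So each of the two sufficient conditions implies $\eps>\eps_1^*$, while $\alpha-\beta<1/\eps$ implies $\eps<\eps_1^*$. As $\eps_1^*$ does not depend on $n$, Theorems~\ref{thm:upper} and~\ref{thm:lower} apply with $c=1$ and a small enough $\eta$.
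\end{proof}

\appendix
\section{Deferred proofs for the rate function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
For $\lambda\ge0$,
\[
\Lambda'(\lambda)=d(\gamma\cosh\lambda-\sinh\lambda),\qquad-\Lambda''(\lambda)=d-\Lambda(\lambda)\ge de^{-\lambda}.
\]
Since $\tanh\lambda^*=\gamma$, the derivative $\Lambda'$ decreases from $\mu$ to $0$ on $[0,\lambda^*]$. This gives the maximizer $\lambda(z)$ and the identity $I'(z)=-\lambda(z)$. It also gives $I(\mu)=0$ and
\[
I(0)=\Lambda(\lambda^*)=d\bigl(1-\sqrt{1-\gamma^2}\bigr)\in[\gamma\mu/2,\ \gamma\mu].
\]

(i) On $[0,\lambda^*]$ we have $\Lambda\ge0$, so $I''(z)=-1/\Lambda''(\lambda(z))\ge1/d$. Together with $I'\le0$, this proves the claim.

(ii) The inverse of a convex, strictly decreasing function is convex and decreasing. Hence $z_s$ is convex and increasing in $s$, and $z_1=\mu$. Next, $\Lambda''+\Lambda'/\gamma=d(\gamma-1/\gamma)\sinh\lambda\le0$. So $\Lambda'(\lambda)\le\mu e^{-\lambda/\gamma}$, that is,
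\begin{equation}\label{eq:lambda}
\lambda(z)\le\gamma\log(\mu/z).
\end{equation}
Integrating \eqref{eq:lambda} and using \eqref{eq:snr}, we get
\[
\frac{\eta\gamma\mu}4\le\frac\eta{1+\eta}I(0)\le I(0)-I(z_0)\le\gamma z_0\log\frac{e\mu}{z_0}.
\]
As $t\log(e/t)\to0$ when $t\to0$, the ratio $z_0/\mu$ is at least some $\kappa(\eta)>0$.

(iii) By \eqref{eq:lambda}, $\lambda:=\lambda(z_s)\le\log(1/\kappa)$. So $-\Lambda''\ge\kappa d$ on $[0,\lambda]$, and
\[
\log n\ge I(z_s)=\Lambda(\lambda)-\lambda\Lambda'(\lambda)=\int_0^\lambda-t\Lambda''(t)\,dt\ge\kappa d\lambda^2/2 .
\]

(iv) The first two bounds follow from $\gamma\mu\ge I(0)\ge\log n$. The bounds on $\eps_c^*$ follow from $2z_0\le z_0+z_s\le2\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Put $\lambda=\lambda(z_s)$, $p'=pe^{-\lambda}$ and $q'=qe^\lambda$, so that $q\le q'\le p'\le p=o(1)$. Let $P$ be the law of $(\mathbf a,\mathbf b)$, and let $P'$ be the same law with $p',q'$ in place of $p,q$. Under $P'$ the two means are within $1$ of $a_s$ and $b_s$, and both variances are at most $d$. Chebyshev's inequality gives $P'(\cW_s)\ge1/2$.

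The function $\log(P'/P)$ is affine in $(a,b)$. Its slopes are at most $2\lambda$ in absolute value, because the derivative of $\log\frac t{1-t}$ with respect to $\log t$ is $\frac1{1-t}\le2$ for $t\le p$. Its value at the mean of $P'$ is the relative entropy $\mathrm{KL}(P'\|P)$. So by Lemma~\ref{lem:rate}(iii), on $\cW_s$ we have
\[
\log(P'/P)\le\mathrm{KL}(P'\|P)+20\lambda\sqrt d=\mathrm{KL}(P'\|P)+O(\sqrt{\log n}).
\]
For $t,t'\in(0,p]$,
\[
\mathrm{KL}\bigl(\mathrm{Ber}(t')\,\|\,\mathrm{Ber}(t)\bigr)=\int_t^{t'}\frac{t'-u}{u(1-u)}\,du\le\frac{t'\log(t'/t)-t'+t}{1-p}.
\]
Summing over the at most $n/2$ trials of each kind gives
\[
\mathrm{KL}(P'\|P)\le\frac n2\cdot\frac{(p-p'-\lambda p')+(q-q'+\lambda q')}{1-p}=\frac{\Lambda(\lambda)-\lambda z_s}{1-p}=\frac{(1-s)\log n}{1-p}.
\]
Therefore $P(\cW_s)\ge\frac12\exp\bigl(-(1-s)\log n-o(\log n)\bigr)$.
\end{proof}

\end{document}
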